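\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, booktabs, mathrsfs, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ht}{Ht}

\title[The Lagrange spectrum of the unit circle beyond 2]{The Lagrange spectrum of the unit circle beyond its smallest accumulation point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lagrange spectrum $\LLL(S^1)$ of the unit circle is known explicitly below its smallest accumulation point $2$, where its elements are $2-1/w+O(w^{-2})$ for certain integers $w$ given by a Markoff-type equation. We continue this description to the other side of $2$. Every element $2+\eps$ of the spectrum is $2+\sum 1/w+O(\eps^{3/2})$, where the sum runs over an interval of an explicit ordered family of weights, and conversely every interval occurs. For the interval attached to an extremal geodesic, the exponent $3/2$ is sharp. We also find an asymptotic formula for the Hausdorff dimension of $\LLL(S^1)\cap(2,2+\eps)$.
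\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A half-line from the origin through a point $P$ of the unit circle $S^1$ may keep a positive distance from all remote Pythagorean pairs. The lower limit of its distances to these pairs is $1/L(P)$, where $L(P)$ is the \emph{Lagrange number} of $P$. Let $\LLL=\LLL(S^1)$ be the set of finite Lagrange numbers. Its elements below $2$ form a sequence $\sqrt2,\sqrt3,\sqrt{34}/3,\dots$ increasing to $2$, which is described in the main theorem of Cha and Kim \cite{CK} (see also \cite{Kop, Sch}).

Which numbers come after $2$? Kim and Sim \cite{KS} proved that $\LLL\cap(2,2+\eps)$ has positive Hausdorff dimension for every $\eps>0$, so they cannot be listed. We show that they are nevertheless governed by the same arithmetic as the numbers below $2$. The simplest instance is the following special case of our main theorem (Theorem~\ref{ThmMain}).

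\begin{theorem}\label{ThmMirror}
If $t\in\LLL$ and $t<2$, then $4-t\in\LLL$.
\end{theorem}

The same method measures how quickly the spectrum thickens. Let $W$ be the Lambert function, the inverse of $z\mapsto ze^z$ on $[0,\infty)$.

\begin{theorem}\label{ThmDim}
Put $\kappa=\log(1+\sqrt2)$ and $\ell=\log(1/\eps)$. As $\eps\to0$,
\[
\dim_H\bigl(\LLL\cap(2,2+\eps)\bigr)=\frac{2\,W(\ell/\kappa)}{\ell}+O\!\left(\frac{\log\ell}{\ell^2}\right).
\]
The same formula holds for the Markoff spectrum $\MMM$ defined below.
\end{theorem}

\subsection{Setting and description of the main result}
The height $\Ht(Z)$ of a rational point $Z\in S^1$ is the common denominator of its coordinates. For irrational $P\in S^1$,
\[
L(P)=\limsup_{\Ht(Z)\to\infty}\frac1{\Ht(Z)\,|P-Z|}.
\]
A stereographic projection (\S\ref{SecLine}) replaces the height by the following \emph{weight} of a reduced fraction:
\[
w(p/q)=\begin{cases}2q^2&\text{if $q$ is odd,}\\ q^2&\text{if $q$ is even.}\end{cases}
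\]

\begin{definition}\label{DefMarked}
For rationals $r<r'$ put
\[
r\oplus r'=\frac{w(r)\,r+w(r')\,r'}{w(r)+w(r')}.
\]
Pairs of \emph{neighbors} are defined recursively. Consecutive integers are neighbors, and if $r<r'$ are neighbors, then so are $r,r\oplus r'$ and $r\oplus r',r'$. The numbers that arise form the set $\FF$ of \emph{Markoff fractions}. The \emph{companions} of $r\in\FF$ are the rationals
\[
r\pm\frac{u_{k-1}}{c\,u_k}\quad(k\ge2),
\]
where $c=\sqrt{w(r)}$, $u_0=0$, $u_1=1$ and $u_{k+1}=2cu_k-u_{k-1}$. They have weight $c^2u_k^2$. Let $\RR$ be the set of all Markoff fractions and their companions. For a bounded interval $J$, put
\[
\sigma(J)=\sum_{\rho\in\RR\cap J}\frac1{w(\rho)}.
\]
\end{definition}

\begin{table}[ht]
\caption{The elements of $\RR\cap[0,\frac12]$ of weight at most $600$. Weights of Markoff fractions are in bold.}\label{TabR}
\[
\begin{array}{@{}c cccccccccc@{}}
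\toprule
\rho&0&\frac14&\frac27&\frac7{24}&\frac5{17}&\frac3{10}&\frac13&\frac4{11}&\frac38&\frac12\\
\midrule
w(\rho)&\mathbf{2}&16&98&576&\mathbf{578}&\mathbf{100}&\mathbf{18}&\mathbf{242}&64&\mathbf{4}\\
\bottomrule
\end{array}
\]
\end{table}

The weights of the Markoff fractions are the numbers $4x^2$ and $2y_i^2$, where $(x;y_1,y_2)$ runs over the positive integer solutions of $2x^2+y_1^2+y_2^2=4xy_1y_2$ (see \S\ref{SecGaps}). So the main theorem of \cite{CK} says that
\begin{equation}\label{EqCK}
\LLL\cap[0,2)=\{L_r: r\in\FF\},\qquad L_r=\sqrt{4-\frac4{w(r)}}=2-\frac1{w(r)}+O\bigl(w(r)^{-2}\bigr).
\end{equation}

Call a pair $(y,x)$ of real numbers with $y<x$ \emph{extremal} if
\begin{equation}\label{EqExtremal}
w(\rho)\,|x-\rho|\,|y-2-\rho|\ge1\qquad\text{for all }\rho\in\Q.
\end{equation}
The elements greater than $2$ of the Markoff spectrum $\MMM$ of the circle are exactly the numbers $2+x-y$ with $(y,x)$ extremal, and $\LLL\subset\MMM$ (Proposition~\ref{PropSpectra}).

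\begin{theorem}[Main Theorem]\label{ThmMain}
\leavevmode
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item For every $t>2$ in $\MMM$, and in particular for every $t>2$ in $\LLL$, there is an interval $J$ such that
\[
|t-2-\sigma(J)|\le3(t-2)^{3/2}.
\]
One may take $J=[y,x]$ for any extremal pair with $t=2+x-y$.
\item Conversely, for every bounded interval $J$ there is $t\in\LLL$ such that $|t-2-\sigma(J)|\le C\sigma(J)^2$. Here $C$ is an absolute constant.
\item There are extremal pairs $(y,x)$ for which $t=2+x-y$ lies in $\LLL$ and tends to $2$, while $t-2-\sigma([y,x])\asymp(t-2)^{3/2}$.
\item For every bounded interval $J$, the number $2+\sum_{r\in\FF\cap J}(2-L_r)$ lies in $\LLL$.
\end{enumerate}
\end{theorem}

Thus, to first order, one moves down from $2$ by a single reciprocal weight, and up from $2$ by a sum of consecutive reciprocal weights. For example, an interval that meets $\RR$ only in $\frac38$ gives $2+\sigma(J)=2.015625$. The corresponding Lagrange number is $\sqrt{65}/4=2.015564\dots$.

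Unlike \eqref{EqCK}, parts (a) and (b) describe the spectrum only up to an error. Part (c) shows that the error in (a) is of the right order for the interval supplied by the extremal pair. We do not know whether a smaller error can always be had by choosing an unrelated interval.

\subsection{Outline of the proof and organization of the paper}
In \S\ref{SecGeodesics} we express both spectra through heights of hyperbolic geodesics. In \S\ref{SecFractions} we surround each $\rho\in\RR$ by an interval, its \emph{tile}, of length very nearly $1/w(\rho)$. The tiles are disjoint and fill the line up to a null set. The key step is Lemma~\ref{LemLocation}: just two of the inequalities \eqref{EqExtremal} prevent $x$ from lying deep inside a tile, and the same goes for $y$. Hence $[y,x]$ is almost a union of tiles. The rest of \S\ref{SecExtremal} constructs extremal pairs with prescribed tiles, using a descent on the weight. Theorems~\ref{ThmMain} and \ref{ThmMirror} are proved in \S\ref{SecMain}. In \S\ref{SecDim} we iterate Lemma~\ref{LemLocation} to obtain the upper bound in Theorem~\ref{ThmDim}, and we use digit expansions for the lower bound.

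The constants implied by $O$, $\ll$ and $\asymp$ are absolute.

\subsection{Related literature}
The sets $\sqrt2\,\LLL$ and $\sqrt2\,\MMM$ are the spectra of the Hecke group $\mathbf H_4$. The closest earlier work above $2$ is that of Kim and Sim \cite{KS}. Besides the positivity of the dimension, they found the two maximal gaps adjacent to $\sqrt5$ and proved $[4,\infty)\subset\LLL$. Other Hecke groups are studied in \cite{CK26, CKS}.

For the classical spectra near $3$, positivity of the dimension is due to Moreira \cite{Mor}. The counterpart of Theorem~\ref{ThmDim}, with the same error term, is due to Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR}. Our lower bound follows their idea of using long runs of one digit. Their upper bound rests on the combinatorics of words, and ours is obtained differently.

Most objects in \S\ref{SecFractions} have known classical counterparts. The link between Markoff's theorem and simple geodesics on a punctured torus goes back to Cohn \cite{Coh}; see also Haas \cite{Haa}. Markoff fractions and companions are adapted from Springborn \cite{Spr}, who used them to classify the worst approximable rationals. The gaps of \S\ref{SecGaps} are those of McShane's identity \cite{McS}, which Gaster and Loustau \cite{GL} related to the discrete Lagrange numbers. Lemma~\ref{LemBad} is close to a theorem of Gurwood \cite{Gur}. Crisp and Moran \cite{CM} and Schmidt and Sheingorn \cite{SS} found families of classical Markoff values $\sqrt{9+4/q^2}$ above $3$, which correspond to intervals $J$ containing a single point of $\RR$. We know of no earlier result like Theorem~\ref{ThmMain}(a), which accounts for all values, even for the classical spectra; see Remark~\ref{RemClassical}.

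\section{Heights of geodesics}\label{SecGeodesics}

\subsection{From the circle to the line}\label{SecLine}
For $P=(\alpha,\beta)\in S^1$ put $\tau(P)=\frac12\bigl(\frac{\alpha}{1-\beta}-1\bigr)$. This is $\|P\|/\sqrt2$ in the notation of \cite{CK}. Suppose that $\tau(Z)=\rho=p/q$, and write $z=2\rho+1=m/n$ in lowest terms. Then $Z=(2mn,m^2-n^2)/(m^2+n^2)$. If $q$ is odd, then $n=q$ and $m,n$ are both odd. If $q$ is even, then $n=q/2$ and $m,n$ have opposite parity. In both cases $\Ht(Z)=w(\rho)(1+z^2)/4$. Since $|P-Z|\sim4|\tau(P)-\rho|/(1+z^2)$ as $Z\to P$, we obtain
\[
L(P)=\limsup_{\rho\to\tau(P)}\frac1{w(\rho)\,|\tau(P)-\rho|}.
\]

\subsection{The group and the two spectra}
Let $G\subset\mathrm{PSL}_2(\R)$ be generated by $\Gamma_0(2)$ and $z\mapsto-1/(2z)$. It consists of the matrices of determinant one of the forms
\[
\begin{pmatrix}a&b\\2c&d\end{pmatrix},\qquad \frac1{\sqrt2}\begin{pmatrix}2a&b\\2c&2d\end{pmatrix}\qquad(a,b,c,d\in\mathbb Z),
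\]
and the substitution $z\mapsto\sqrt2z$ turns it into $\mathbf H_4$. It acts transitively on $\Q\cup\{\infty\}$, and $w(g\infty)$ is the square of the lower left entry of $g$. Therefore, for $g\in G$,
\begin{align}
g(z)&=\rho-\frac1{w(\rho)\,(z-g^{-1}\infty)}&&\text{if }g\infty=\rho\in\Q,\label{EqNormalForm}\\
w(g\rho)&=w(\rho)/g'(\rho)&&\text{if }\rho,\,g\rho\in\Q.\label{EqWeight}
\end{align}

Let $\gamma$ be the geodesic of the upper half plane with endpoints $\xi,\eta\in\R$. Its \emph{heights} are
\[
h_\infty(\gamma)=|\eta-\xi|,\qquad h_\rho(\gamma)=\frac{|\eta-\xi|}{w(\rho)\,|\xi-\rho|\,|\eta-\rho|}\quad(\rho\in\Q).
\]
By \eqref{EqNormalForm} we have $h_{g\infty}(\gamma)=h_\infty(g^{-1}\gamma)$, so $h_{g\rho}(g\gamma)=h_\rho(\gamma)$ for all $g\in G$. Let $M(\gamma)$ be the supremum of all the heights. The \emph{Markoff spectrum} $\MMM$ is the set of finite values of $M$. We write $\gamma(y,x)$ for the geodesic with endpoints $y-2$ and $x$. A pair with $y<x$ is extremal if and only if $M(\gamma(y,x))=2+x-y$.

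\begin{proposition}\label{PropSpectra}
\leavevmode
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item The set $\LLL$ is closed, is contained in $\MMM$, and contains $M(\gamma)$ for every axis $\gamma$ of a hyperbolic element of $G$.
\item Every $t>2$ in $\MMM$ equals $2+x-y$ for some extremal pair $(y,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is known. The inclusion is \cite[Theorem 1.1]{KS}, and $\LLL$ is the closure of the set of values of $M$ on axes by a theorem of Maucourant \cite{Mau}; see also \cite{PP}. For (b), let $M(\gamma)=t$. Choose $G$-images of $\gamma$ with left endpoint in $[0,1]$ and with $h_\infty\to t$. A subsequence converges to a geodesic with $h_\infty=t$, and the inequalities $h_\rho\le t$ pass to the limit.
\end{proof}

\section{Markoff fractions and their tiles}\label{SecFractions}

\subsection{Gaps and bridges}\label{SecGaps}
For $\rho\in\Q$ put $s_\rho=1-\sqrt{1-1/w(\rho)}$ and $U_\rho=(\rho-s_\rho,\rho+s_\rho)$. Since $w(\rho)\ge2$,
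\[
s_\rho(2-s_\rho)=\frac1{w(\rho)},\qquad s_\rho<0.3,\qquad \frac1{2w(\rho)}<s_\rho<\frac1{1.7\,w(\rho)}.
\]
Let $T(z)=z+2$, and let $E_\rho(z)=\rho-1/(w(\rho)(z-\rho))$ be the half-turn about the point $\rho+i/\sqrt{w(\rho)}$. Weights, $\FF$ and $\RR$ are invariant under $z\mapsto z+1$ and $z\mapsto-z$.

\begin{proposition}\label{PropNeighbors}
Let $r<r'$ be neighbors, $d=r'-r$ and $r^*=r\oplus r'$. Let $w,w',w^*$ be the weights of $r,r',r^*$. Then $E_r,E_{r'}\in G$ and
\begin{equation}\label{EqNeighbors}
d(2-d)=\frac1w+\frac1{w'}.
\end{equation}
Moreover,
\begin{equation}\label{EqMediant}
r^*=r+\frac1{w(2-d)}=r'-\frac1{w'(2-d)},\quad w^*=ww'(2-d)^2,\quad E_{r^*}=E_{r'}TE_r.
\end{equation}
\end{proposition}

\begin{proof}
For consecutive integers, $E_r,E_{r'}\in G$ and \eqref{EqNeighbors} holds. Assume these two facts for $r,r'$. The expressions for $r^*$ follow from \eqref{EqNeighbors} and the definition of $\oplus$. They say that $g=E_{r'}TE_r\in G$ satisfies $g\infty=E_{r'}(r+2)=r^*$ and $g^{-1}\infty=E_r(r'-2)=r^*$. So $g=E_{r^*}$ by \eqref{EqNormalForm}, and $w^*=ww'(2-d)^2$ by \eqref{EqWeight}. Equation \eqref{EqNeighbors} for the pair $r,r^*$, multiplied by $w(2-d)^2$, reads $2(2-d)-1/w=(2-d)^2+1/w'$. This is \eqref{EqNeighbors} for $r,r'$. The pair $r^*,r'$ is symmetric.
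\end{proof}

By \eqref{EqNeighbors} and \eqref{EqMediant}, the square roots $c,c',c^*$ of the three weights satisfy $c^2+c'^2+c^{*2}=2cc'c^*$. Writing them, in some order, as $2x,\sqrt2y_1,\sqrt2y_2$ gives $2x^2+y_1^2+y_2^2=4xy_1y_2$. Consecutive integers give the triple $(1;1,1)$. Passing to the pair $r,r^*$ or $r^*,r'$ replaces $c'$ or $c$ by the other root of this equation. This is the branching rule of the Markoff tree of \cite[\S5.2]{CK}, which justifies the form \eqref{EqCK} of the theorem proved there.

For $r\in\FF$ we call $U_r$ the \emph{gap} of $r$. Its length is $2-L_r$. Let $\SSS$ be the complement in $\R$ of the union of the gaps.

\begin{proposition}\label{PropGaps}
\leavevmode
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item The gaps have disjoint closures. For neighbors $r<r'$, the closed interval between $U_r$ and $U_{r'}$, called a \emph{bridge}, has length
\[
b(r,r')=\frac{2s_rs_{r'}}{2-d-s_r-s_{r'}}\in\left(\frac1{4ww'},\frac5{ww'}\right).
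\]
\item The set $\SSS$ has measure zero. For each $x\in\SSS$ there are $r\in\FF$ of arbitrarily large weight with $0<|x-r|<20/w(r)$. In particular, $x$ is irrational.
\item If $e\ne e'$ are endpoints of the gaps of $r,r'\in\FF$, then $|e-e'|\ge1/(4w(r)w(r'))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f(z)=z(2-z)$. By \eqref{EqNeighbors}, $f(d)=f(s_r)+f(s_{r'})=f(s_r+s_{r'})+2s_rs_{r'}$. Hence $(d-s_r-s_{r'})(2-d-s_r-s_{r'})=2s_rs_{r'}$, and the second factor lies in $(0.4,2)$. At each stage of the recursion consecutive fractions are neighbors, so the closed gaps are disjoint.

(b) The gap of $r^*$ lies in the bridge between $r$ and $r'$, and its length exceeds $1/w^*>b(r,r')/20$. So each stage removes a fixed proportion of every bridge. A point of $\SSS$ lies in a bridge at every stage, and hence within $20/w^*$ of the corresponding $r^*$.

(c) This is clear if $r,r'$ are equal, or neighbors, or both integers. Otherwise suppose that $r'$ is created no earlier than $r$. One of the two fractions from which $r'$ is formed lies strictly between $r$ and $r'$. Its weight is less than $w(r')$, so its gap is longer than $1/w(r')$.
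\end{proof}

\subsection{Companions and tiles}\label{SecTiles}
Fix $r\in\FF$ and write $w=w(r)$, $s=s_r$, $E=E_r$. We use the \emph{local coordinate at $r$}, in which the number $r+z$ is denoted by $z$. Weights and membership in $\SSS$ always refer to the original number. The elements $\phi=ET^{-1}$ and $\psi=ET$ of $G$ become
\[
\phi(z)=\frac1{w(2-z)},\qquad\psi(z)=-\frac1{w(2+z)}=-\phi(-z).
\]
The fixed points of $\phi$ are $s$ and $2-s$. It maps $(-\infty,s]$ increasingly onto $(0,s]$, with derivative at most $1/\Lambda$, where
\[
\Lambda=w(2-s)^2=\frac1{ws^2}=\bigl(\sqrt w+\sqrt{w-1}\bigr)^2\ge\max(w,\,3+2\sqrt2).
\]

Put $r_k=\phi^k(\infty)$ for $k\ge1$. Then $0=r_1<r_2<\cdots$ and $r_k\to s$. By induction $r_k=u_{k-1}/(\sqrt w\,u_k)$, so the points $\pm r_k$ are the elements of $\RR$ in $U_r$. By \eqref{EqWeight}, $r_k$ and $-r_k=\psi^k(\infty)$ have the same weight $w_k$, and $w_{k+1}=w(2-r_k)^2w_k$. Hence $w_k=wu_k^2$ and
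\begin{equation}\label{EqRatio}
\Lambda\le w_{k+1}/w_k\le4w.
\end{equation}
Since $\phi^{-1}T=T\psi$, the pole of $\phi^k$ is $2-r_k$. So \eqref{EqNormalForm} gives
\begin{equation}\label{EqPhik}
\phi^k(z)=r_k+\frac1{w_k(2-r_k-z)}.
\end{equation}
Taking $z=s$, we see that $a_k=s-r_k$ satisfies $1/(2w_k)<a_k<1/w_k$.

Put $p_k=\phi^k(-s)=\phi^{k+1}(4-s)$. By \eqref{EqPhik},
\begin{equation}\label{EqCut}
p_k=r_k+\frac1{w_k(2+a_k)}=r_{k+1}-\frac1{w_{k+1}(2-a_{k+1})},\qquad 0<s-p_k<\frac2{w_{k+1}}.
\end{equation}
The \emph{cut points} $\pm p_k$ divide $U_r$ into open intervals, which we call \emph{tiles}. Each tile contains exactly one element of $\RR$. Let $\widehat\SSS$ be the complement of the union of all tiles of all gaps. It consists of $\SSS$ and the cut points.

\begin{lemma}\label{LemTiles}
If the endpoints of an interval $J$ lie in $\widehat\SSS$, then
\[
\bigl|\sigma(J)-|J|\bigr|\le|J|\min\bigl(0.15,\,|J|/2\bigr).
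\]
\end{lemma}

\begin{proof}
Let $I$ be the tile of $\rho\in\RR$, and write $1/w(\rho)=|I|(1+\theta)$. By \eqref{EqCut}, $\theta=s/2$ if $\rho=r_1$, and $\theta=-a_k^2/4$ if $\rho=\pm r_k$ with $k\ge2$. In the first case $|I|>2/(2.3w)>s$, and in the second $|I|>1/w_k>a_k$. So $|\theta|\le\min(0.15,|I|/2)$. Now sum over the tiles in $J$, which fill $J$ up to a null set.
\end{proof}

\subsection{Rational approximation of points of $\SSS$}

\begin{lemma}\label{LemBad}
\leavevmode
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item For every $\rho\in\Q$, the interval $U_\rho$ is contained in a gap.
\item For every $r\in\FF$, the axis $\gamma_r$ of $\phi$ satisfies $M(\gamma_r)=2-2s_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the local coordinate at $r\in\FF$ put
\[
Q(\rho)=w(\rho)\,|s-\rho|\,|2-s-\rho|=(2-2s)/h_\rho(\gamma_r).
\]
This quantity is invariant under $\phi$. We first note:
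\begin{equation}\label{EqClaim}
\text{if $\rho\le0$ and $U_\rho$ lies in a gap, then $Q(\rho)\ge1$.}
\end{equation}
Indeed, $\delta=s-\rho$ is at least $s_\rho$ because $s\in\SSS$, and $2-s-\rho\ge\max(2-\delta,1)$.

We prove (a) by induction on $w(\rho)$. By Proposition~\ref{PropGaps}(b), $\rho$ lies in some gap $U_r$. The case $\rho=r$ is trivial, so by symmetry we may assume $0<\rho<s$ in the local coordinate. Then $\rho=\phi^k(\rho')$ with $k\ge1$ and $\rho'\le0$, and $w(\rho')<w(\rho)$ by \eqref{EqWeight}. The induction hypothesis and \eqref{EqClaim} give $Q(\rho)=Q(\rho')\ge1$. With $\delta=s-\rho$ we now have $2-s-\rho\le2-\delta$, so $w(\rho)\delta(2-\delta)\ge1$. Thus $\delta\ge s_\rho$ and $U_\rho\subset U_r$.

For (b), we have just seen that $h_\rho(\gamma_r)\le2-2s=h_\infty(\gamma_r)$ when $0<\rho<s$. Any point of $\Q\cup\{\infty\}$ outside $[s,2-s]$ is carried into $(0,s)$ by a power of $\phi$. It remains to treat the points inside. Let $r'>r$ be a neighbor of $r$. By \eqref{EqMediant}, $E_{r'}\phi^{-1}$ is an involution, so $E_{r'}$ conjugates $\phi$ to $\phi^{-1}$. Hence $E_{r'}$ interchanges the endpoints of $\gamma_r$, and also the two arcs that they bound.
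\end{proof}

\section{Extremal pairs}\label{SecExtremal}

\subsection{Location of the endpoints}

\begin{lemma}\label{LemLocation}
Let $\eps>0$, and suppose that $x\in\R$ satisfies
\begin{equation}\label{EqOneSided}
\frac1{w(\rho)\,|x-\rho|}\le2+\eps+|x-\rho|\qquad\text{for all }\rho\in\Q.
\end{equation}
Suppose that $x$ lies in a gap $U_r$. In the local coordinate at $r$, define $k\ge1$ by $r_k<|x|<r_{k+1}$, and define $v>0$ by $|x|=\phi^k(-v)$. Then
\begin{gather*}
-\eps/2\le v-s\le\eps,\qquad s-|x|\le3\eps/2,\\
\frac1{w_k}\le\min\bigl(12w\eps,\sqrt{12\eps}\bigr),\qquad\bigl||x|-p_k\bigr|\le\frac{\eps}{3w_k}.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $x>0$. Then $x=\phi^k(-v)=\phi^{k+1}(2+1/(wv))$, and \eqref{EqPhik} gives
\[
\frac1{w_k(x-r_k)}=2-r_k+v,\qquad\frac1{w_{k+1}(r_{k+1}-x)}=r_{k+1}+\frac1{wv}.
\]
So the inequalities \eqref{EqOneSided} for $\rho=r_k$ and $\rho=r_{k+1}$ say that
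\begin{equation}\label{EqTwo}
v-\eps\le x\le2-\frac1{wv}+\eps.
\end{equation}
Since $x<s$, we get $v-s\le\eps$. If $v<s$, then
\[
2-\frac1{wv}=s-\frac{s-v}{wvs}\le s-\Lambda(s-v),
\]
and \eqref{EqTwo} yields $(\Lambda-1)(s-v)\le2\eps$. As $\Lambda>5$, we have $v\ge s-\eps/2$ in all cases, and so $x\ge s-3\eps/2$.

Next, $1/w_{k+1}<2a_{k+1}<2(s-x)\le3\eps$. The bound for $1/w_k$ follows, because $w_{k+1}\le4ww_k\le4w_k^2$. Finally,
\[
|x-p_k|=\frac{|v-s|}{w_k(2-r_k+v)(2-r_k+s)}\le\frac\eps{3w_k}.\qedhere
\]
\end{proof}

\subsection{A descent}
Call a pair $(y,x)$ of irrational numbers \emph{tame} if either $y\le x$, or $y$ and $x$ lie in the same gap. We define two moves on pairs. If $x$ lies in a gap $U_r$, the \emph{right move} is given in the local coordinate at $r$ by
\[
(y,\psi u)\mapsto(\phi y,u)\ \text{ if }x=\psi u<0,\qquad(y,\phi u)\mapsto(u,\phi y)\ \text{ if }x=\phi u>0.
\]
If $y$ lies in a gap $U_r$, the \emph{left move} is given by
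\[
(\phi u,x)\mapsto(u,\psi x)\ \text{ if }y=\phi u>0,\qquad(\psi u,x)\mapsto(\psi x,u)\ \text{ if }y=\psi u<0.
\]
Note that $E\psi=T$ and $E\phi=T^{-1}$. So, up to a translation by $-2$, the right move replaces $\gamma(y,x)$ by its image under $E$, and the left move replaces it by its image under $ET$.

\begin{lemma}\label{LemDescent}
Let $\eps\ge0$. Let $\PP$ be a set of tame pairs which is closed under the two moves, where they are defined, and suppose that $x-y\le\eps$ for all $(y,x)\in\PP$. Then $M(\gamma(y,x))\le2+\eps$ for all $(y,x)\in\PP$.
\end{lemma}

\begin{proof}
Suppose not. Choose $(y,x)\in\PP$ and $\rho\in\Q$ with $h_\rho(\gamma(y,x))>2+\eps$ and with $w(\rho)$ minimal.

Assume that $\rho$ and $x$ lie in the same gap $U_r$, and apply the right move. It sends $\rho$ either to $\infty$ or to a rational of weight $w(\rho)w(r)(\rho-r)^2<w(\rho)$. Both are impossible. In the same way, the left move shows that $\rho$ and $y-2$ do not lie in the same gap. By Lemma~\ref{LemBad}(a), the distances $\delta\le\delta'$ from $\rho$ to the two endpoints are therefore at least $s_\rho$.

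If $\rho$ is not between the endpoints, then $h_\rho=(1/\delta-1/\delta')/w(\rho)<2$. If $\rho$ is between them and $y\le x$, then $\delta'\ge\max(\delta,2-\delta)$. So $w(\rho)\delta\delta'\ge1$ and $h_\rho\le h_\infty\le2+\eps$. In the remaining case, $\rho$ is between the endpoints and $x,y$ lie in one gap $U_r$. In the local coordinate at $r$ we then have $y-2<s-2<\rho<-s<x$. Hence
\[
h_\rho=\frac{1/\delta+1/\delta'}{w(\rho)}\le h_\rho(T^{-1}\gamma_r)<2
\]
by Lemma~\ref{LemBad}(b). Each case contradicts the choice of $\rho$.
\end{proof}

\subsection{Two families of Lagrange numbers}

\begin{lemma}\label{LemClosing}
If both endpoints of $\gamma$ lie in $G\SSS$ and $M(\gamma)<\infty$, then $M(\gamma)\in\LLL$.
\end{lemma}

\begin{proof}
Let $x\in\SSS$, and take $r$ as in Proposition~\ref{PropGaps}(b). The hyperbolic distance from the center of $E_r$ to the vertical line over $x$ is at most $|x-r|\sqrt{w(r)}$, which tends to $0$. Geodesics with a common endpoint are asymptotic. So there are centers $z_n,z_n'$ of half-turns in $G$ that tend to the two ends of $\gamma$ and whose distances to $\gamma$ tend to $0$. By convexity, the segment $[z_n,z_n']$ lies within $o(1)$ of $\gamma$, and these segments converge to $\gamma$. The geodesic $\gamma_n$ through $z_n$ and $z_n'$ is the axis of the product of the two half-turns, and it is a union of $G$-images of the segment.

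The value of $M$ on a geodesic is the supremum along it of the $G$-invariant function $\sup_{g\in G}2\operatorname{Im}(gz)$, whose logarithm is $1$-Lipschitz. Hence $M(\gamma_n)\to M(\gamma)$, and Proposition~\ref{PropSpectra}(a) applies.
\end{proof}

\begin{proposition}\label{PropFirst}
Let $y<x$ satisfy both of the following conditions.
\begin{enumerate}[font=\upshape, label=(\roman*)]
\item Either $x\in\SSS$, or in the local coordinate at some Markoff fraction we have $x=\psi^k(z)$ with $k\ge1$, $z\in\SSS$ and $s\le z\le-y$.
\item Either $y\in\SSS$, or in the local coordinate at some Markoff fraction we have $y=\phi^j(z')$ with $j\ge1$, $z'\in\SSS$ and $-x\le z'\le-s$.
\end{enumerate}
Then $(y,x)$ is extremal and $2+x-y\in\LLL$.
\end{proposition}

\begin{proof}
Let $\PP$ consist of $(y,x)$, the pairs $(\phi^iy,\psi^{k-i}z)$ for $1\le i\le k$ if $x\notin\SSS$, and the pairs $(\phi^{j-i}z',\psi^ix)$ for $1\le i\le j$ if $y\notin\SSS$. Each list is written in its own local coordinate.

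In the first list, the right move raises $i$ by one and the left move lowers it by one. There is no right move at $i=k$. For $0<i<k$ the entries lie in $(0,s)$ and $(-s,0)$ respectively, so the pair is tame and its difference is negative. For $i=k$ we have $\phi^ky<s\le z$, so this pair is tame too. Since $u-\phi^k(u)$ is increasing on $(-\infty,s]$ and $y\le-z$, we have $y-\phi^k(y)\le-z+\psi^k(z)$. That is, $z-\phi^ky\le x-y$.

The second list is symmetric. So Lemma~\ref{LemDescent} applies with $\eps=x-y$, and Lemma~\ref{LemClosing} completes the proof.
\end{proof}

\begin{proposition}\label{PropSecond}
Let $r\in\FF$ and $1\le k\le l$. In the notation of \S\ref{SecTiles}, there is $t\in\LLL$ with $t=2+p_{l+1}-p_k+O(w_{k+1}^{-2})$.
\end{proposition}

\begin{proof}
We work in the local coordinate at $r$. By the contraction principle, the system
\[
y=\psi(x'),\qquad y'=\psi(x),\qquad x=\psi^k(-y),\qquad x'=\psi^l(-y')
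\]
has a unique solution with all four unknowns in $[-s,s]$. It satisfies $x\in(-r_{k+1},-p_k]$ and $x'\in(-r_{l+1},-p_l]$. So $x'<x$ if $l>k$, while $x'=x$ by uniqueness if $l=k$. Therefore $y<x'\le x$ and $x'-y'\le x-y$.

Let $\PP$ consist of the pairs
\[
\bigl(\phi^iy,\psi^{k-i}(-y)\bigr)\quad(0\le i\le k),\qquad\bigl(\phi^iy',\psi^{l-i}(-y')\bigr)\quad(0\le i\le l).
\]
The first list runs from $(y,x)$ to $(-x,-y)$, and the second from $(y',x')$ to $(-x',-y')$. Consecutive pairs in a list are related by moves as before. The left move interchanges $(y,x)$ and $(y',x')$, and the right move interchanges $(-x,-y)$ and $(-x',-y')$. So $\PP$ is closed under moves. All entries lie in $U_r$, and each difference is $x-y$, or $x'-y'$, or negative.

The element $g=\psi^k\phi^{l+1}\psi$ contracts $[-s,s]$ and fixes $x$. It also fixes $y-2$, because $\psi^{-k}$, $\phi^{-1}$, $\phi^{-l}$ and $\psi^{-1}$ act in turn as
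\[
y-2\ \mapsto\ -x-2\ \mapsto\ -y'+2\ \mapsto\ x'+2\ \mapsto\ y-2.
\]
Thus $\gamma(y,x)$ is the axis of a hyperbolic element, and in particular all entries are irrational. Lemma~\ref{LemDescent} and Proposition~\ref{PropSpectra}(a) give $t=2+x-y\in\LLL$.

Finally, $y$ and $y'$ lie in $(-s,-p_{k+1}]$, so they are within $2/w_{k+2}$ of $-s$. Compare $x=\psi^k(-y)$ with $-p_k=\psi^k(s)$, and $y=\psi^{l+1}(-y')$ with $-p_{l+1}=\psi^{l+1}(s)$. By \eqref{EqPhik}, both differences are at most $2/(w_kw_{k+2})$. By \eqref{EqRatio}, this is at most $8/w_{k+1}^2$.
\end{proof}

\section{Proof of the Main Theorem}\label{SecMain}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
(a) Let $(y,x)$ be extremal, and put $\eps=x-y$ and $J=[y,x]$. By \eqref{EqExtremal} and the triangle inequality, $x$ and $y-2$ satisfy \eqref{EqOneSided}. By periodicity, so does $y$. If an endpoint of $J$ lies in a gap, replace it by the cut point $\pm p_k$ of Lemma~\ref{LemLocation}. No element of $\RR$ is crossed, so the new interval $\widehat J$ satisfies $\sigma(\widehat J)=\sigma(J)$. Each endpoint moves by at most $\min(\eps/6,\,1.16\,\eps^{3/2})$. Hence $|\widehat J|\le4\eps/3$, and Lemma~\ref{LemTiles} gives
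\[
|\eps-\sigma(J)|\le2.32\,\eps^{3/2}+\sqrt{0.075}\,(4\eps/3)^{3/2}<3\eps^{3/2}.
\]

(b) Write $\sigma=\sigma(J)$. If $\sigma=0$, take $t=2$. Otherwise let $\widehat J=[y,x]$ be the closed convex hull of the tiles of the elements of $\RR\cap J$. Then $y,x\in\widehat\SSS$ and $\sigma(\widehat J)=\sigma$, so $x-y=\sigma+O(\sigma^2)$ by Lemma~\ref{LemTiles}. If an endpoint lies in a gap $U_r$ with $r\in\widehat J$, move it outward to the end of that gap. By \eqref{EqCut}, it moves by less than $2/w_2=1/(2w(r)^2)\le\sigma^2$.

Suppose that $y$ and $x$ now lie in the same gap $U_r$. Then they are on the same side of $r$, and by symmetry we may assume $\widehat J=[-p_{l+1},-p_k]$ with $l\ge k\ge1$. This interval contains $-r_{k+1}$, so $1/w_{k+1}\le\sigma$, and Proposition~\ref{PropSecond} provides $t$.

Suppose instead that they do not lie in the same gap. If $x$ lies in a gap $U_r$, then $y\le-s$ in the local coordinate at $r$, and $r\notin\widehat J$. So $x=-p_k=\psi^k(s)$ for some $k$. Thus condition (i) of Proposition~\ref{PropFirst} holds, and likewise condition (ii). We may take $t=2+x-y$.

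(c) The left neighbors $-1,-\frac12,-\frac13,-\frac3{10},\dots$ of $0$ form an increasing sequence. Consecutive terms are neighbors, and by \eqref{EqMediant} the ratio of their weights lies in $[2,8]$. Take three consecutive terms $r'<r<r''$ with $w=w(r)$ large. Put $b'=b(r',r)$ and $b''=b(r,r'')$. Both are $\asymp w^{-2}$. We have $s_{r'}>s_{r''}$, and $r-r'>r''-r$ by \eqref{EqNeighbors}. So $b'>b''$ by Proposition~\ref{PropGaps}(a).

In the local coordinate at $r$, the points $y=-s-b'$ and $z=s+b''$ lie in $\SSS$. Put $x=\psi(z)$. By Proposition~\ref{PropFirst}, $(y,x)$ is extremal and $t=2+x-y\in\LLL$. The cut point $\hat x=\psi(s)=-p_1$ satisfies
\[
x-\hat x\asymp b''/w\asymp w^{-3},\qquad\hat x-y=b'+s-p_1\asymp w^{-2}.
\]
By Lemma~\ref{LemTiles}, $\sigma([y,x])=\sigma([y,\hat x])=\hat x-y+O(w^{-4})$. Hence $t-2\asymp w^{-2}$ and $t-2-\sigma([y,x])\asymp w^{-3}$.

(d) We may assume that $\FF\cap J$ is not empty. Let $[y,x]$ be the closed convex hull of the gaps $U_r$ with $r\in\FF\cap J$. Then $y,x\in\SSS$. Since $\SSS$ is null, $x-y=\sum_{r\in\FF\cap J}(2-L_r)$. Now apply Proposition~\ref{PropFirst}.
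\end{proof}

Theorem~\ref{ThmMirror} follows from \eqref{EqCK} and part (d) with $J=U_r$.

\begin{remark}\label{RemClassical}
In the coordinate $\frac23z$, the modular group satisfies \eqref{EqNormalForm} and \eqref{EqWeight} if $p/q$ is given the weight $9q^2/4\ge2$. It contains $T$ and the half-turns $E_r$ at the images of the integers, and consecutive such images satisfy \eqref{EqNeighbors}. So the proof above applies to it unchanged. Every $t>3$ in the classical Markoff spectrum is therefore
\[
t=3+\frac23\sum_{p/q\in J}\frac1{q^2}+O\bigl((t-3)^{3/2}\bigr),
\]
where $p/q$ runs over the Markov fractions and companions of \cite{Spr} in some interval $J$. The analogues of (b), (c) and (d) hold as well.
\end{remark}

\section{Hausdorff dimension}\label{SecDim}
Throughout this section $\eps$ is sufficiently small. Put $D_0=W(\ell/\kappa)/\ell$, so that
\[
\eps^{D_0}=\kappa D_0,\qquad D_0\sim(\log\ell)/\ell.
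\]
Since $\LLL\subset\MMM$, Theorem~\ref{ThmDim} follows from Propositions~\ref{PropUpper} and \ref{PropLower}.

\subsection{Cells}
Let $Y$ be the set of endpoints of the geodesics $\gamma$ with
\[
2-\eps\le h_\infty(\gamma)\le M(\gamma)\le2+\eps.
\]
By Proposition~\ref{PropSpectra}(b), $\MMM\cap(2,2+\eps)\subset Y-Y$. We shall cover $Y$ by small images of itself.

Let $x$ be an endpoint of such a geodesic $\gamma$. For $\rho\in\Q$ put $\delta=|x-\rho|$ and $\lambda_\rho=1/(w(\rho)\delta)$. The other endpoint is within $h_\infty(\gamma)+\delta$ of $\rho$, so
\begin{equation}\label{EqLambda}
2+\eps\ge h_\rho(\gamma)\ge\lambda_\rho\,\frac{2-\eps}{2-\eps+\delta}.
\end{equation}
This has two consequences. First,
\begin{equation}\label{EqLambdaUpper}
\lambda_\rho\le2+\tfrac43\eps+\delta.
\end{equation}
Indeed, this follows from \eqref{EqLambda} if $\delta\le0.3$, and otherwise $\lambda_\rho<2$. So Lemma~\ref{LemLocation} applies to $x$ with $\frac43\eps$ in place of $\eps$. Second, for $g\in G$ with $g\infty=\rho$,
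\begin{equation}\label{EqReturn}
\lambda_\rho\ge2-\eps+\delta\quad\text{implies}\quad g^{-1}x\in Y.
\end{equation}

Let $N=K/\eps$, where $K\ge10$ is a large absolute constant, fixed in the next proof. Call $r\in\FF$ and its gap \emph{light} if $w(r)\le N$. Weights increase under $\oplus$. So consecutive light fractions $r<r'$ are neighbors, $w(r\oplus r')>N$, and their bridge is shorter than $20/N$.

To the right endpoint $e$ of $U_r$ we attach two \emph{rows} of open intervals, called \emph{cells}. The inner row consists of the intervals $(r_k,r_{k+1})$ with $k\ge1$. The outer row consists of the intervals $(\rho_{i+1},\rho_i)$ with $i\ge0$, where $\rho_0=r\oplus r'$ and $\rho_{i+1}=r\oplus\rho_i$. By \eqref{EqMediant} we have $\rho_{i+1}=\phi(\rho_i)$, so $\rho_i$ decreases to $e$. Left endpoints of light gaps are treated symmetrically. Every irrational number, other than an endpoint of a light gap, lies in exactly one cell.

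We discard the cells that do not meet $Y$. For each remaining cell $I$, let $\rho_I$ be its endpoint of smaller weight. Put $w_I=w(\rho_I)$, and choose $g_I\in G$ with $g_I\infty=\rho_I$. A \emph{window} is an interval of length at most $3\eps$.

\begin{lemma}\label{LemCells}
Let $I$ belong to a row attached to an endpoint $e$ of a light gap $U_r$, and let $w$ and $\Lambda$ be as in \S\ref{SecTiles}.
\begin{enumerate}[font=\upshape, label=(\alph*)]
\item The set $Y\cap I$ lies within $\min(2\eps,4/w_I)$ of $e$.
\item If $I$ is the $i$-th remaining cell of its row, counting from $i=0$, then $1/w_I\ll\mu\Lambda^{-i}$, where $\mu=\min(w\eps,\sqrt\eps,1/w)$.
\item There is a window $V_I$ such that $Y\cap I\subset g_I(Y\cap V_I)$ and $|g_I'|\le1/w_I$ on $V_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e$ is a right endpoint, and we use the local coordinate at $r$. For the inner row, (a) and (b) follow from Lemma~\ref{LemLocation}, \eqref{EqRatio} and $a_k<1/w_k$.

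For the outer row, $\rho_i-s<20/N\le2\eps$ and $\rho_i-s=b(r,\rho_i)+s_{\rho_i}<4/w(\rho_i)$. This gives (a). By \eqref{EqMediant},
\[
w(\rho_{i+1})/w(\rho_i)=w(2-\rho_i)^2=\Lambda\bigl(1-O(\rho_i-s)\bigr).
\]
Also $\rho_i-s\le2^{1-i}\eps$, because $\phi'\le\frac12$ on $[0,1]$. So $w(\rho_i)\ge\frac12\Lambda^iN$. Since $1/N\le\mu$, this gives (b).

For (c), let $x\in Y\cap I$ and $\rho=\rho_I$. By \eqref{EqNormalForm}, $g_I^{-1}x=g_I^{-1}\infty\pm\lambda_\rho$ with a sign depending only on $I$, and the derivative of $g_I$ at this point is $1/(w_I\lambda_\rho^2)$. By \eqref{EqReturn}, it suffices to show that $\lambda_\rho\ge2-\eps+\delta$, and that $\lambda_\rho$ stays in a window as $x$ varies.

In the inner row, $\lambda_\rho=2-r_k+v=2+\delta+(v-x)$. Both claims follow from $x<s$ and $-\frac23\eps\le v-s\le\frac43\eps$.

In the outer row, let $\rho'$ be the other endpoint of $I$. It is a neighbor of $\rho$, and $w(\rho')\ge2w(\rho)>2N$. By \eqref{EqNeighbors}, $d=|I|\le2/N$. We have $\delta=d-|x-\rho'|$. Using \eqref{EqNeighbors} for $d$ and \eqref{EqLambdaUpper} at $\rho'$, we get
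\[
\frac1{\lambda_\rho}\le\frac1{2-d}+\frac{w(\rho)}{w(\rho')}\left(\frac1{2-d}-\frac1{2+\frac43\eps+d}\right)\le\frac12+\frac\eps6+O\Bigl(\frac\eps K\Bigr).
\]
Hence $\lambda_\rho\ge2-\frac23\eps-O(\eps/K)$, which exceeds $2-\eps+\delta$ if $K$ is large enough. On the other hand $\lambda_\rho\le2+2\eps$ by \eqref{EqLambdaUpper}.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{PropUpper}
There is an absolute constant $A$ such that
\[
\dim_H\bigl(\MMM\cap(2,2+\eps)\bigr)\le2D_0(1+A/\ell).
\]
\end{proposition}

\begin{proof}
Put $D=D_0(1+A/\ell)$, so that $\eps^D\le\kappa De^{-AD_0}$. We take $\eps$ small in terms of $A$. The implied constants below do not depend on $A$. We claim that, for large $A$, there is $\theta=\theta(\eps)<1$ such that every window $V$ satisfies
\begin{equation}\label{EqSum}
\sum_{I:\ I\cap Y\cap V\ne\emptyset}w_I^{-D}\le\theta.
\end{equation}

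By Lemma~\ref{LemCells}(a), only the rows attached to endpoints within $2\eps$ of $V$ contribute. There are $O(1)$ such endpoints, because light gaps are longer than $\eps/K$. By Lemma~\ref{LemCells}(b), each row contributes at most
\begin{equation}\label{EqRow}
(1+O(D))\,\frac{\mu^D}{1-\Lambda^{-D}}.
\end{equation}

Let $K_1$ be a large constant. Suppose first that all these endpoints belong to gaps with $w>K_1$. If $w^D\le2$, then $\mu^D\le2\eps^D\ll D$ and $1-\Lambda^{-D}\gg D\log K_1$, so \eqref{EqRow} is $O(1/\log K_1)$. If $w^D>2$, then \eqref{EqRow} is $O(\eps^{D/2})=O(\sqrt D)$. So we can fix an absolute $K_1$ for which the sum in \eqref{EqSum} is at most $\frac12$ in this case.

Suppose next that one of the endpoints belongs to a gap with $w\le K_1$. Since $\Lambda\ge e^{2\kappa}$, its two rows together contribute at most
\[
(1+O(D))\,\frac{2\eps^D}{1-e^{-2\kappa D}}\le e^{-AD_0}+O(D).
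\]
Each of the other endpoints is within $7\eps$ of this one. By Proposition~\ref{PropGaps}(c), it belongs to a gap with $1/w\ll\eps$. For such a gap $\mu\ll\eps$ and $1/\Lambda\ll\eps$, so \eqref{EqRow} is $O(\eps^D)=O(D)$. The total is at most $e^{-AD_0}+O(D_0)$, which is less than $1$ if $A$ is large. This proves \eqref{EqSum}.

For $0<\eta\le1$, let $n(\eta)$ be the least integer such that, for every window $V$, the set $Y\cap V$ can be covered by $n(\eta)$ intervals of length $\eta$. Take a window for which this many are needed. By Lemma~\ref{LemCells}(a), a bounded number $C_1$ of such intervals covers the points of $Y\cap V$ that lie in no cell or in a cell with $w_I>1/\eta$. By Lemma~\ref{LemCells}(c),
\[
n(\eta)\le C_1+\sum n(w_I\eta),
\]
where the sum is over the cells in \eqref{EqSum} with $w_I\le1/\eta$. Since $w_I\ge2$, induction on $\lfloor\log_2(1/\eta)\rfloor$ gives $n(\eta)\le C_1\eta^{-D}/(1-\theta)$. So bounded parts of $Y$ have upper box dimension at most $D$, and $\dim_H(Y-Y)\le2D$.
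\end{proof}

\subsection{The lower bound}
We recall Perron's formula from \cite[\S2.4 and \S3.3]{CK}, written in the coordinate $\tau$. Identify a point of the quarter circle with its Romik digit expansion $Q\in\{1,2,3\}^{\mathbb N}$. Then $\tau(Q)\in[0,\infty]$ and $\tau(dQ)=f_d(\tau(Q))$, where
\[
f_1(z)=\frac z{2z+1},\qquad f_2(z)=1-f_1(z),\qquad f_3(z)=z+1.
\]
Interchanging the digits $1$ and $3$ replaces $z=\tau(Q)$ by $z^\vee=1/(2z)$. A star denotes reversal. To a section $P^*|Q$ of a digit sequence we attach the two \emph{values} $\tau(P)+\tau(Q)$ and $\tau(P)^\vee+\tau(Q)^\vee$. The Lagrange number of a point is the upper limit of the values of the successive sections of its expansion, continued to the left by $3$'s.

We also use a theorem of Hochman and Shmerkin \cite[Theorem 1.4 and its corollary]{HS}. Let $X_1,X_2$ be attractors of finite systems of increasing $C^2$ contractions of an interval, with nonvanishing derivatives and disjoint images. Suppose that some map of the first system and some map of the second have multiplicatively independent derivatives at their fixed points. Then $\dim_H(X_1+X_2)=\min(1,\dim_HX_1+\dim_HX_2)$.

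\begin{proposition}\label{PropLower}
There is an absolute constant $A$ such that
\[
\dim_H\bigl(\LLL\cap(2,2+\eps)\bigr)\ge2D_0(1-A/\ell).
\]
\end{proposition}

\begin{proof}
Put $\Lambda_0=e^{2\kappa}$ and $\omega=1/\sqrt2$. In the coordinate $\zeta=(z-\omega)/(z+\omega)$, the map $f_2$ is multiplication by $-1/\Lambda_0$, and $\vee$ is multiplication by $-1$.

We consider sequences made of runs of $2$'s separated by single blocks $31$ or $13$, which we call \emph{defects}. The values of a section between two $2$'s are at most $2$. At a defect $P^*31Q$, put $\alpha=\tau(P)$ and $\beta=\tau(Q)$, both of which lie in $[\frac12,1]$. Each value of the three sections touching this defect either is at most $\frac32$ or equals one of
\begin{equation}\label{EqDefect}
2+\alpha-f_2(\beta),\qquad2+\beta^\vee-f_2(\alpha^\vee).
\end{equation}
If both adjacent runs have length at least $n$, these numbers are $2+O(\Lambda_0^{-n})$. By symmetry the same holds for a defect $13$.

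Let $m<n$ be even. Let $\mathcal X$ be the set of infinite concatenations of the five words
\[
22,\qquad31\,2^n,\qquad13\,2^n,\qquad2\,31\,2^{n+1},\qquad2\,13\,2^{n+1}.
\]
For $P,Q\in\mathcal X$ consider the sequence $P^*\,2^n\,31\,2^m\,31\,2^n\,Q$. Let $t(P,Q)$ be the largest of the four numbers \eqref{EqDefect} at its two central defects. At the first of these defects, $\alpha=\omega+O(\Lambda_0^{-n})$, and $\omega-f_2(\beta)\asymp\Lambda_0^{-m}$ because $m$ is even. Fix $n-m$ to be a large absolute constant. Then $t(P,Q)-2\asymp\Lambda_0^{-m}$, and $t(P,Q)$ exceeds the bound $2+O(\Lambda_0^{-n})$ that holds at the other defects. Choose $m$ so that $\Lambda_0^{-m}\asymp\eps$ and $t(P,Q)<2+\eps$ for all $P,Q$.

Let $P_i,Q_i$ consist of the first $i$ words of $P,Q$. By Perron's formula, the concatenation of the words $P_i^*\,2^n\,31\,2^m\,31\,2^n\,Q_i$ for $i=1,2,\dots$ has Lagrange number $t(P,Q)$. So $t(P,Q)\in\LLL\cap(2,2+\eps)$.

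Each of the four numbers has the form $F_1(\tau(P))+F_2(\tau(Q))$, where $F_1,F_2$ are M\"obius maps with no pole in $(0,\infty)$. The four closed sets on which they equal $t(P,Q)$ cover $\mathcal X\times\mathcal X$, so one of these sets contains a product of cylinders. Hence $\LLL\cap(2,2+\eps)$ contains $X_1+X_2$, where $X_1,X_2$ are M\"obius images of $X=\tau(\mathcal X)$.

The set $X$ is the attractor of the five increasing maps of $[\frac13,\frac32]$ given by our words. Their images are disjoint, since $f_2$, $f_3f_1f_2$ and $f_1f_3f_2$ send this interval into $[\frac58,\frac45]$, $[\frac54,\frac43]$ and $[\frac38,\frac25]$. In the coordinate $\zeta$, the first map has derivative $e^{-4\kappa}$. The other four have derivatives $\asymp\eps$, say at least $c_0\eps$ with $0<c_0<1$. By \cite[Proposition 9.7]{Fal}, $\dim_HX\ge D$ whenever $e^{-4\kappa D}+4(c_0\eps)^D\ge1$, and hence whenever $(c_0\eps)^D\ge\kappa D$. For $D=D_0(1-A/\ell)$ we have $(c_0\eps)^D\ge\kappa D_0(c_0e^A)^{D_0}$. So $A=\log(1/c_0)$ suffices.

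It remains to check the independence condition. The derivative of $f_2^2$ at its fixed point lies in $\Q(\sqrt2)$. The map $f_2^n$ has a matrix $\left(\begin{smallmatrix}p&q\\2q&p\end{smallmatrix}\right)$ of determinant one, with $p,q$ positive integers. So $f_3f_1f_2^n$ has trace $4u$, where $u=p+q$, and its derivative at its fixed point is $(2u+\sqrt{4u^2-1})^{-2}$. As $4u^2-1$ is odd and not a square, no nonzero power of this number lies in $\Q(\sqrt2)$. The sets $X_1,X_2$ are attractors of conjugates of an iterate of our system. So the theorem of Hochman and Shmerkin gives $\dim_H(X_1+X_2)\ge2D$.
\end{proof}

\end{document}
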